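\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\numberwithin{equation}{section}

\title{Homologically trivial tropical cycles are smash-nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cycle $Z$ on a compact smooth tropical variety is smash-nilpotent exactly when it is homologically trivial over $\Q$. If its integral class vanishes, then $Z^{r+1}$ is rationally trivial, where $r$ is the rational rank of the constants defining $Z$ and the variety. If $Z$ is algebraically trivial over a curve of genus $g$, then $Z^{g+1}$ is rationally trivial, and this exponent is optimal. We deduce the tropical Voevodsky conjecture for smooth projective varieties and abelian varieties, disprove it for a non-polarisable torus, and show that every tropical Ceresa cycle is smash-nilpotent.
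\end{abstract}

\maketitle

\section{Introduction}

Voevodsky conjectured that every numerically trivial cycle on a smooth projective variety has a Cartesian power which is rationally trivial up to torsion \cite{Voe}. This is open even for homologically trivial cycles. Following Corradini \cite{Cor}, call a tropical cycle $Z$ \emph{smash-nilpotent} if $k!\cdot Z^k$ is rationally trivial for all large $k$; equivalently, if some $Z^k$ is torsion modulo rational equivalence. Our main result identifies these cycles.

\begin{theorem}\label{main}
Let $Y$ be a compact smooth tropical variety which is regular at infinity, and let $Z$ be any $d$-cycle in $Y$.
\begin{enumerate}
\item $Z$ is smash-nilpotent if and only if its class in $H_{d,d}(Y;\Q)$ vanishes.
\item If its class in $H_{d,d}(Y;\Z)$ vanishes, and $Y$ and $Z$ are defined over a nonzero $\Q$-subspace $\Gamma\subset\R$ of dimension $r$, then $Z^k\sim0$ for all $k>r$.
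\end{enumerate}
\end{theorem}

A finite-dimensional $\Gamma$ as in (2) always exists; see Section \ref{s:cycles}. The closest earlier result is the following tropical counterpart of a theorem of Voevodsky \cite{Voe} and Voisin \cite{Voi}.

\begin{theorem}[{\cite[Theorem 3.1]{Cor}}]\label{cor}
If $Y$ is smooth and regular at infinity, every algebraically trivial cycle in the sedentarity-zero locus $Y^{[0]}$ is smash-nilpotent.
\end{theorem}

Corradini expects that the factorial and the condition on the boundary can be dropped, and that any exponent larger than the genus of the parameter curve will do. We confirm all three expectations, without assuming smoothness.

\begin{theorem}\label{alg}
Let $Y$ be a tropical variety which is regular at infinity, possibly singular or non-compact. Let $V\subset Y\times C$ be a family of cycles over a smooth compact curve of genus $g$, and let $z$ be a divisor of degree zero on $C$. Then $(V_z)^k\sim0$ for all $k>g$.

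The bound is optimal: every such $C$ with $g\geq1$ carries a $z$ for which $z^g$ has infinite order, and for suitable $C$ one can take $z=p-q$.
\end{theorem}

In \cite{Cor} one also finds a tropical Voevodsky conjecture: when $Y$ has no boundary, smash-nilpotence should be the same as numerical triviality. Its homological form is proposed there for varieties with boundary. Theorem \ref{main} proves the homological form for compact smooth varieties. The next result treats the numerical form, and shows that smoothness is needed.

\begin{theorem}\label{num}
\leavevmode
\begin{enumerate}
\item On a smooth projective tropical variety or a tropical abelian variety, a cycle is smash-nilpotent if and only if it is numerically trivial.
\item There is a $2$-dimensional tropical torus with a numerically trivial cycle which is not smash-nilpotent.
\item There is a compact singular tropical variety with a homologically trivial cycle which is not smash-nilpotent.
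\end{enumerate}
\end{theorem}

Part (2) disproves the conjecture as stated in \cite{Cor}, and part (1) proves it under a projectivity hypothesis like Voevodsky's own. The Ceresa cycle, the test case suggested in \cite{Cor}, is treated in Corollary \ref{ceresa}.

\begin{remark}
The proof of Theorem \ref{main} enriches the coefficients of tropical homology by the exterior algebra of the abelian group $\R$. A homologically trivial cycle then differs from a boundary by terms which each contain an element of $\Gamma$, and a product of $r+1$ such terms is zero.

Several ingredients have earlier sources. The comparison with rational equivalence (Proposition \ref{key}) is modelled on Bloch's formula and the Gersten complex; Milnor $K$-theory was brought into tropical cohomology by Liu \cite{Liu} and Mikami \cite{Mik}. The gluing of our coefficients exponentiates the eigenwave of Mikhalkin--Zharkov \cite{MZ2}. The filtration of Section \ref{s:filt} and Lemma \ref{local} are variants of constructions of Amini--Piquerez \cite{AP1}. Theorem \ref{num}(1) uses their Hodge theory. They proved that numerical and homological equivalence agree on rationally triangulable smooth projective varieties \cite{AP2}.
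\end{remark}

\begin{remark}
The exponent $r+1$ in Theorem \ref{main} cannot be replaced by $r-1$, nor by a number depending only on $Y$ (Section \ref{s:lower}). We do not decide whether $r$ suffices.
\end{remark}

Section \ref{s:back} fixes conventions. Section \ref{s:results} proves the positive results, beginning with an outline. Section \ref{s:app} contains the Ceresa cycle, the lower bounds and the counterexamples.

\section*{Notation}
We write $\T=[-\infty,\infty)$, $Z^k=Z\times\dots\times Z$, and $\sim$ for rational equivalence. Polyhedra have rational slopes and affine functions have integer slopes. Exterior powers are taken over $\Z$. In particular $\ext\R$ is the exterior algebra of the abelian group $\R$, and $\langle c\rangle$ denotes $c\in\R$ viewed in degree one.

\section{Background}\label{s:back}

\subsection{Tropical cycles}\label{s:cycles}

We follow \cite{MR}. All varieties are regular at infinity. They are thus covered by charts onto open subsets of $|\Sigma|\times\T^s$, with $\Sigma$ a rational fan and coordinates $(u,x_1,\dots,x_s)$. Near $x=(-\infty,\dots,-\infty)$, a change of chart acts affinely on $u$, permutes the $x_i$, and adds to them affine functions of $u$. \emph{Smooth} means that the $\Sigma$ can be taken to be Bergman fans of matroids. The points of sedentarity $s$ form a variety $Y^{[s]}$ without boundary. A cycle is a sum of closures of balanced $\Z$-weighted complexes in the $Y^{[s]}$.

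Let $N$ be the lattice of a chart. A cell $\sigma$ has a tangent lattice $N_\sigma$ and a group $\Aff(\sigma)$ of affine functions. An orientation gives a generator $\vol_\sigma$ of the top exterior power of $N_\sigma$. For a facet $\tau$ of $\sigma$, let $n_{\sigma/\tau}\in N_\sigma$ be an inward vector generating $N_\sigma/N_\tau$.

Let $\Gamma\subset\R$ be a nonzero $\Q$-subspace. We say that $Y$ is \emph{defined over $\Gamma$} if it has an atlas as above whose transition maps have translation parts in $\Gamma$. A cycle or function is defined over $\Gamma$ if it is described in this atlas by affine functions with constant terms in $\Gamma$. On a compact $Y$, finitely many constants are involved.

\subsection{Rational and algebraic equivalence}

Rational equivalence is generated by $W_{-\infty}\sim W_{+\infty}$, where $W\subset Y\times\TP^1$ is the closure of a $(d+1)$-cycle in $Y\times\R$. Let $t$ be the coordinate on $\R$. If a facet $\sigma$ of $W$ of weight $w_\sigma$ has a $d$-dimensional face $\tau$ at $t=\pm\infty$, and $\iota_{dt}\vol_\sigma$ projects to $m\,\vol_\tau$, then $\sigma$ contributes $|m|w_\sigma$ to the weight of $\tau$ in $W_{\pm\infty}$. Rational triviality is preserved by proper push-forward and by taking the product with any cycle.

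Let $w$ be a weighted $(d+1)$-dimensional complex in some $Y^{[s]}$, and let $f$ be a bounded rational function on it, affine on cells. Call $(w,f)$ \emph{admissible} if $w$ is balanced along each $d$-cell on which $f$ is not identically zero. Define $f\cdot w$ by giving a $d$-cell $\tau$ the weight
\begin{equation}\label{div}
\sum_{\sigma\supset\tau}w_\sigma\,df_\sigma(n_{\sigma/\tau})-df_\tau\Big(\sum_{\sigma\supset\tau}w_\sigma n_{\sigma/\tau}\Big),
\end{equation}
where the last term is omitted if $f|_\tau=0$. When $w$ is a cycle this is the usual divisor of $f$, which is defined for unbounded $f$ too. Taking divisors of two functions is a commutative operation \cite[Section 3]{AR}.

\begin{lemma}\label{graph}
If $(w,f)$ is admissible and $f\cdot w$ is balanced, then $f\cdot w\sim0$.
\end{lemma}
\begin{proof}
Take the graph of $f$ over $w$, minus the graph of $0$. Over $\tau$, its failure to be balanced is the vertical vector \eqref{div}; if $f|_\tau=0$, the horizontal defects of the two graphs cancel. Attach the cells $\{(y,t):y\in\tau,\ t\le f(y)\}$ with the weights \eqref{div}. They are balanced along their vertical faces because $f\cdot w$ is. The resulting cycle has $W_{-\infty}=f\cdot w$ and $W_{+\infty}=0$.
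\end{proof}

A \emph{family} over a smooth compact curve $C$ is a cycle $V\subset Y\times C$ with no component over an end of $C$. For $p\in C^{[0]}$, the fibre $V_p$ is the divisor on $V$ of a local equation of $p$. At an end it is defined like $W_{-\infty}$. We extend linearly to $V_z$ for divisors $z$. Algebraic equivalence is generated by the differences $V_p-V_q$.

\subsection{Tropical homology}

We use the definitions of \cite{JRS}. The group $F_p(\sigma)$ consists of the integral vectors in the real span of the $\ext^pN_\tau$, for the cells $\tau\supseteq\sigma$ of $Y$ of the same sedentarity. Homology with these coefficients is $H_{p,q}(Y;\Z)$. A $d$-cycle has the class $[Z]=\sum w_\sigma\,\sigma\otimes\vol_\sigma$. This class depends only on the rational equivalence class, since $\sum w_\sigma\,\sigma\otimes\iota_{dt}\vol_\sigma$ projects to a homology between the two ends of $W$. It is compatible with products, and the K\"unneth formula holds \cite{GS1}.

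A smooth $Y$ of dimension $n$ satisfies Poincar\'e duality, $H^{p,q}(Y;\Z)\cong H^{BM}_{n-p,n-q}(Y;\Z)$ \cite[Section 5]{JRS}. Hence the Borel--Moore homology of a Bergman fan $\Sigma$ is concentrated in $q=\dim\Sigma$. In particular
\begin{equation}\label{vanish}
H^{BM}_{p,q}(\Sigma;\Z)=0\qquad\text{for }q<p.
\end{equation}
On a compact smooth $Y$, we call $Z$ \emph{numerically trivial} if the intersection number $[Z]\cdot[Z']$ vanishes for all cycles $Z'$ of complementary dimension.

Polyhedral chains are locally finite and taken up to subdivision. A chain on $Y^{[0]}$ is \emph{cylindrical} if, near each point $(u,-\infty,\dots,-\infty)$, it is the product of a chain in the $u$-coordinates with $\R^s\otimes e_1\wedge\dots\wedge e_s$. A cycle is cylindrical if it has sedentarity zero and is locally of the form $Z'\times\T^s$.

For compact $Y$, the complex $\mathcal C(Y)$ of cylindrical chains with coefficients $F_\bullet$ computes $H_{\bullet,\bullet}(Y;\Z)$. Indeed, cylindrical chains and arbitrary chains both form complexes of soft sheaves, since chains can be cut along boxes. The inclusion is a quasi-isomorphism on stalks by the K\"unneth formula, because $H^{BM}_{\bullet,\bullet}(\T)$ is generated by the fundamental class.

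\section{Results}\label{s:results}

Except in Section \ref{s:alg}, $Y$ is compact and smooth.

\subsection{Outline of proof}

In a chart, grade $\ext(\R\oplus N)$ by giving $\ext^a\R\otimes\ext^bN$ the \emph{weight} $b-a$. For $y=\sum y_ie_i\in N_\R$, set
\[
\varepsilon(y)=\exp\Big(\sum_ie_i\wedge\langle y_i\rangle\Big)=\prod_i\big(1+e_i\wedge\langle y_i\rangle\big).
\]
This element is central of weight zero. It does not depend on the basis, and $\varepsilon(y+y')=\varepsilon(y)\varepsilon(y')$. For a cell $\sigma$ of $Y^{[0]}$ and $y\in\sigma$, put
\[
K(\sigma)=\varepsilon(y)\big(\ext\R\otimes F_\bullet(\sigma)\big),\qquad \nu_\sigma=\varepsilon(y)\vol_\sigma .
\]
Neither depends on $y$, because $F_\bullet(\sigma)$ is a $\ext N_\sigma$-module and $N_\sigma\wedge\vol_\sigma=0$. We have $K(\sigma)\subset K(\tau)$ for a face $\tau$ of $\sigma$. A change of chart $y\mapsto Ay+b$ acts by $v\mapsto\varepsilon(b)\,(\ext A)v$, and preserves $K(\sigma)$ and $\nu_\sigma$.

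Let $T(Y)$ be the complex of cylindrical chains with coefficients $K$. A cylindrical $d$-cycle defines the chain $\nu(Z)=\sum w_\sigma\,\sigma\otimes\nu_\sigma$ of weight $d$, which is closed by the balancing condition. Taking products of cells and wedge products of coefficients gives a chain map $T(Y)\otimes T(Y')\to T(Y\times Y')$, with $\nu(Z)\times\nu(Z')=\nu(Z\times Z')$.

Theorem \ref{main} follows from two statements.

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}
\item If $Z$ is cylindrical and $\nu(Z)$ is a boundary in $T(Y)$, then $Z\sim0$.
\item Every closed $d$-chain of weight $d$ in $T(Y)$ is homologous to $\nu(Z)$ for a cylindrical cycle $Z$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{move}
Every cycle defined over $\Gamma$ is rationally equivalent to a cylindrical cycle defined over $\Gamma$.
\end{proposition}

In a chart $|\Sigma|\times\T^s$, the vector $y$ is itself tangent to the cone containing $\sigma$. So there $K(\sigma)=\ext\R\otimes F_\bullet(\sigma)$. If $Y$ is defined over $\Gamma$, the subgroups $\ext\Gamma\otimes F_\bullet(\sigma)$ are preserved by changes of chart, and define a subcomplex $T_\Gamma(Y)$. It is filtered by the subcomplexes $T_\Gamma^{\geq a}(Y)$ with coefficients $\ext^{\geq a}\Gamma\otimes F_\bullet$. The factors $\varepsilon(b)$ act trivially on the graded pieces, and chains can be lifted chart by chart. Therefore
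\begin{equation}\label{gr}
T_\Gamma^{\geq a}(Y)/T_\Gamma^{\geq a+1}(Y)=\ext^a\Gamma\otimes\mathcal C(Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{key} and \ref{move}]
We start with (2), and may assume that $Z$ is cylindrical. Then $\nu(Z)$ lies in $T_\Gamma(Y)$ and reduces to the fundamental chain of $Z$ in $\mathcal C(Y)$. That chain is a boundary. By \eqref{gr} there is $b\in T_\Gamma(Y)$ with
\[
\xi:=\nu(Z)-\partial b\in T_\Gamma^{\geq1}(Y).
\]
Now $\nu(Z^k)$ is homologous to $\xi^{\times k}\in T_\Gamma^{\geq k}(Y^k)$. For $k>r$ this group is zero, since $\ext^k\Gamma=0$. Proposition \ref{key}(1), applied to $Y^k$, gives $Z^k\sim0$.

For (1), suppose that $m[Z]=0$ with $m\geq1$. Applying (2) to $mZ$ shows that $Z^{r+1}$ is torsion. Conversely, if $Z^k$ is torsion then $[Z]^{\times k}=0$ over $\Q$, so $[Z]=0$ over $\Q$ by the K\"unneth formula.
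\end{proof}

To prove Proposition \ref{key}, we filter $T(Y)$ by the number of coefficient directions normal to a cell. The graded pieces are locally exact below their top degree (Section \ref{s:filt}). A substitute for partitions of unity makes this global (Section \ref{s:cut}). Every chain can then be replaced by one whose coefficients are tangent to its cells, and these chains are cycles or rational equivalences (Section \ref{s:key}).

\subsection{A filtration of $T(Y)$}\label{s:filt}

For an affine function $f$ on a chart, let $\delta_f v=\iota_{df}v+\langle f(0)\rangle\wedge v$. Then
\begin{equation}\label{delta}
\delta_f\big(\varepsilon(y)v\big)=\varepsilon(y)\big(\iota_{df}v+\langle f(y)\rangle\wedge v\big),\qquad
\delta_f(n\wedge v)=df(n)v-n\wedge\delta_fv
\end{equation}
for $n\in N$. So $\delta_f$ preserves $K(\sigma)$, does not depend on the chart, and lowers the weight by one. It is additive in $f$ and squares to zero. Hence $\delta_\omega$ is defined for each $\omega$ in the exterior algebra of affine functions.

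Let $F^\sigma_b\subset\ext^b(N/N_\sigma)$ be the group $F_b$ at the vertex of the star fan of $\sigma$. A complement to $N_\sigma$ in $N$ gives
\[
K(\sigma)=\varepsilon(y)\,\ext(\R\oplus N_\sigma)\otimes F^\sigma_\bullet .
\]
Let $G_jK(\sigma)$ be the sum of the terms with $F_b^\sigma$, $b\le j-\dim\sigma$. It does not depend on the complement. Passing to a facet raises $b$ by at most one, so we get a finite increasing filtration $G_j$ of $T(Y)$ by subcomplexes.

By \eqref{delta}, the map $\omega\otimes v\mapsto\delta_\omega(\nu_\sigma\wedge v)$ is well defined and bijective from $\ext\Aff(\sigma)\otimes F^\sigma_{j-\dim\sigma}$ to $G_jK(\sigma)/G_{j-1}K(\sigma)$. To see this, put the origin at $y$: the map is then the identification of $\ext N_\sigma^*$ with $\ext N_\sigma$ by contraction into $\vol_\sigma$, extended over $\ext\R$.

So the weight $d$ part of $G_j/G_{j-1}$ is zero for $j<d$. For $j=d+m$ it is the complex $D^{j,m}(Y)$ of cylindrical chains with coefficients
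\[
\ext^m\Aff(\sigma)\otimes F^\sigma_{j-\dim\sigma}.
\]
Up to a sign depending only on the degree, its differential sends $\omega\otimes v$ on $\sigma$ to $\omega|_\tau\otimes(n_{\sigma/\tau}\wedge v)$ on each facet $\tau$. No orientations are needed here. The complex is concentrated in degrees $\le j$.

\begin{lemma}\label{local}
Let $\Delta$ be a unimodular fan with the support of a Bergman fan. The complex $D^{j,m}(\Delta)$ of chains on the cones of $\Delta$ is exact in degrees $<j$.
\end{lemma}
\begin{proof}
For a ray $\rho$, let $h_\rho$ be the conewise linear function equal to $1$ on its primitive generator and to $0$ on the other rays. Then $\Aff(\sigma)=\R\oplus\bigoplus_{\rho\subset\sigma}\Z h_\rho$. Sorting by monomials in the $h_\rho$ gives a decomposition of complexes
\[
D^{j,m}_q(\Delta)=\bigoplus_{\tau\in\Delta}\ext^{m-\dim\tau}\R\otimes D^{j-\dim\tau,0}_{q-\dim\tau}(\Delta^\tau).
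\]
The star fans $\Delta^\tau$ again satisfy the hypothesis, and $\ext\R$ is torsion-free. It therefore suffices to treat $m=0$, which we do by induction on $\dim\Delta$.

The filtration $G$ descends to the Borel--Moore complex of $\Delta$ with coefficients $F_j$. Its first step is $D^{j,0}(\Delta)$. For $i>j$, its $i$-th graded piece consists of the summands of $D^{i,i-j}(\Delta)$ with $\dim\tau=i-j>0$. By induction these are exact in degrees $<i$, hence in degrees $\le j$. So for $q<j$ we get $H_q(D^{j,0}(\Delta))=H^{BM}_{j,q}(\Delta;\Z)$, which vanishes by \eqref{vanish}.
\end{proof}

\subsection{Cutting off chains}\label{s:cut}

A polyhedron with irrational constants need not have a triangulation with rational slopes. We get around this by treating the constants as extra coordinates.

\begin{lemma}\label{cut}
Let $Q$ and $Q'$ be compact boxes in $N_\R$ with $Q\subset\operatorname{int}Q'$, and let $\Phi$ be a finite set of affine functions. There are a finite polyhedral subdivision of $N_\R$, having $Q$ and $Q'$ as subcomplexes, and finitely many rational functions $h_\rho\geq0$, affine on its cells, such that:
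\begin{enumerate}
\item no element of $\Phi$ changes sign on a cell;
\item on each cell $\sigma$, the nonzero $h_\rho|_\sigma$ form a basis of a subgroup $L(\sigma)\subset\Aff(\sigma)$ containing the restrictions of $\Phi$;
\item no $h_\rho$ is nonzero both at a point of $Q$ and at a point outside $\operatorname{int}Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to $\Phi$ the equations $l-c$ and $l-c'$ of each pair of corresponding facets of $Q\subset\{l\le c\}$ and $Q'\subset\{l\le c'\}$. Let $\Gamma_0\subset\R$ be the group generated by the constant terms of $\Phi$. Then $L=N^*\oplus\Gamma_0$ is a lattice of affine functions, and evaluation embeds $N_\R$ as an affine subspace of $\Hom(L,\R)$. For each difference $\eta=c'-c>0$ and each $f$ in a basis of $L$, add also $n\eta\pm f$ to $\Phi$, with $n\in\Z$ so large that these functions are positive on $Q$.

Choose a complete unimodular fan in $\Hom(L,\R)$ on whose cones no element of $\Phi$ changes sign. The cells are the sets $\sigma=\theta\cap N_\R$, for cones $\theta$ whose relative interior meets $N_\R$. The $h_\rho$ are the restrictions of the functions attached to the rays of the fan, as in Lemma \ref{local}. Property (1) is clear.

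For (2), we must show that an $f\in L$ vanishing on $\sigma$ vanishes on $\theta$. Project the span of $\theta$ to $\Hom(\Gamma_0,\R)$. The image is a rational subspace containing an injective homomorphism, so it is everything. The kernel is the tangent space of $\sigma$. Thus $f$ agrees on $\theta$ with an element of $\Gamma_0\otimes\Q$. Evaluating on $\sigma$ shows that this element is zero.

For (3), note that if an element of $\Phi$ satisfies a weak sign condition at a relative interior point of a cone, then it does so on the whole cone. Let $v$ generate $\rho$. If $h_\rho$ is nonzero at a point of $Q$, we get $(l-c)(v)\le0$ for all facets, and $n\eta(v)\geq|f(v)|$ for all basis elements $f$. So $\eta(v)>0$. If $h_\rho$ is also nonzero outside $\operatorname{int}Q'$, then $(l-c')(v)\geq0$ for some facet. This gives $\eta(v)\le0$, a contradiction.
\end{proof}

Call a $j$-chain of $D^{j,1}(Y)$ \emph{elementary} if its coefficients are $w_\sigma f|_\sigma$ for an admissible pair $(w,f)$ with $f\geq0$. Elementary chains are closed.

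\begin{proposition}\label{global}
Let $m\geq1$, and let $c$ be a closed $q$-chain in $D^{j,m}(Y)$.
\begin{enumerate}
\item If $q<j$, then $c$ is a boundary.
\item If $q=j$ and $m=1$, then $c$ is a sum of elementary chains.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} We first prove the same statements for compactly supported chains on a smooth variety without boundary. The germ of a chain at a point lives on some unimodular fan structure on the tangent cone. So in case (1), $c$ is locally a boundary by Lemma \ref{local}. Choose finitely many pairs of small boxes $Q_i\subset\operatorname{int}Q_i'$ in charts, such that the $\operatorname{int}Q_i$ cover the support of $c$ and, in case (1), $c=\partial b_i$ near $Q'_i$.

Apply Lemma \ref{cut} to $Q_1$ and $Q_1'$. Take $\Phi$ to contain the inequalities defining the cones of the chart and the cells of $c$ and $b_1$, as well as the affine functions occurring in their coefficients. Let $\pi$ be the projection of $L(\sigma)$ which kills the $h_\rho$ vanishing identically on $Q_1$ and fixes the others. It commutes with restriction to faces, so $P=\ext^m\pi\otimes\mathrm{id}$ commutes with $\partial$.

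The operator $P$ is the identity on cells in $Q_1$. Since $m\geq1$, it is zero on cells which do not meet $\operatorname{int}Q_1'$. Hence $Pc$ and $Pb_1$ extend by zero, and $c-Pc$ is a closed chain supported in $\operatorname{supp}c\setminus\operatorname{int}Q_1$.

In case (1) we have $Pc=\partial Pb_1$. In particular $c-Pc$ is still a boundary near each $Q_i'$. In case (2), write the coefficient of $Pc$ on $\sigma$ as $\sum_\rho w_{\rho,\sigma}h_\rho|_\sigma$, with $w_{\rho,\sigma}=0$ when $h_\rho|_\sigma=0$. The coefficient of $h_\rho$ in the equation $\partial Pc=0$ says that $w_\rho$ is balanced along each $(j-1)$-cell on which $h_\rho$ is not identically zero. So $Pc$ is a sum of elementary chains supported in $Q_1'$.

In both cases we replace $c$ by $c-Pc$. Repeating this for $Q_2,Q_3,\dots$ reduces $c$ to zero.

\emph{Step 2.} Now let $Y$ be compact, and let $s$ be maximal such that the closure of the support of $c$ meets $Y^{[s]}$. Near $Y^{[s]}$, the chain $c$ is the cylinder over a compactly supported closed $(q-s)$-chain $c'$ in $D^{j-s,m}(Y^{[s]})$. Apply Step 1 to $c'$.

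In case (1), $c'=\partial b'$. Cut $b'$ into pieces lying in charts, and multiply each by $(-\infty,a]^s$ for some $a\ll0$. This gives a cylindrical chain $b$ such that $c-\partial b$ vanishes near all points of sedentarity $\geq s$.

In case (2), extend each elementary summand $(w',f')$ of $c'$ to
\[
w=w'\times(-\infty,a]^s,\qquad f=\min(f',\,a-x_1,\dots,a-x_s).
\]
This pair is admissible and defines a cylindrical chain, and $f=f'$ near $Y^{[s]}$. Subtracting these chains again makes $c$ vanish near all points of sedentarity $\geq s$. Induction on $s$ finishes the proof.
\end{proof}

\subsection{From chains to rational equivalences}\label{s:key}

\begin{proof}[Proof of Proposition \ref{key}]
We work in weight $d$. For (2), let $c\in G_j$ be a closed $d$-chain with $j>d$. Its image in $D^{j,j-d}(Y)$ is a boundary by Proposition \ref{global}(1), so $c$ is homologous to a chain in $G_{j-1}$. We end with a closed chain in $G_d$. It has the form $\sum w_\sigma\,\sigma\otimes\nu_\sigma$, and being closed means that $w$ is balanced.

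For (1), write $\nu(Z)=\partial b$, with $b\in G_j$. If $j>d+1$, the image of $b$ in $D^{j,j-d}(Y)$ is closed of degree $d+1<j$, so we can change $b$ by a boundary to lower $j$. We may thus assume $b\in G_{d+1}$. Since $G_d$ contains no $(d+1)$-chains, $b$ is determined by its image in $D^{d+1,1}(Y)$, which is closed. By Proposition \ref{global}(2), $b$ is a sum of chains
\[
b(w,f)=\sum_\sigma w_\sigma\,\sigma\otimes\delta_{f|_\sigma}\nu_\sigma
\]
with $(w,f)$ admissible. With the boundary orientation, $\nu_\sigma=-n_{\sigma/\tau}\wedge\nu_\tau$. By \eqref{delta}, the coefficient of $\tau$ in $-\partial b(w,f)$ is
\[
\sum_{\sigma\supset\tau}w_\sigma\,df_\sigma(n_{\sigma/\tau})\,\nu_\tau-v\wedge\delta_{f|_\tau}\nu_\tau,\qquad v=\sum_{\sigma\supset\tau}w_\sigma n_{\sigma/\tau}.
\]
If $f|_\tau=0$, the last term is zero. Otherwise $v\in N_\tau$, so $v\wedge\nu_\tau=0$, and \eqref{delta} gives $v\wedge\delta_{f|_\tau}\nu_\tau=df_\tau(v)\nu_\tau$. Comparing with \eqref{div}, we find $\partial b(w,f)=-\nu(f\cdot w)$.

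As $\partial^2=0$, the complex $f\cdot w$ is balanced. It is rationally trivial by Lemma \ref{graph}, and $-Z$ is the sum of these cycles.
\end{proof}

\subsection{Moving cycles at the boundary}

\begin{proof}[Proof of Proposition \ref{move}]
We may assume that $Z$ has pure sedentarity. We first choose collars of the boundary. Along the local branches $\{x_i=-\infty\}$, consider germs of functions $x_i-g_i(u)$, where $g_i$ is a rational function defined over $\Gamma$. On the normalisation of the boundary divisor, they form a torsor under the sheaf of rational functions over $\Gamma$ which are locally independent of the infinite coordinates. This sheaf is soft: a function can be truncated between $\pm\chi$, for a steep bump function $\chi$. So the torsor has a global section.

Subtract a large constant of $\Gamma$ from all the $g_i$. By compactness, $Y$ is then covered by charts $U\times[-\infty,a)^s$ in which $g_i<a$, and which meet no collars other than their own sets $\{x_i\le g_i(u)\}$.

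In such a chart, introduce new coordinates $(x',t)\in(-\infty,a)^s\times\R$, and set
\[
\psi_i=\max\big(x_i,\ x_i',\ g_i(u)+\min(t,0)\big).
\]
Here $x_i$ is omitted if it equals $-\infty$ on $Z$. Let $W$ be the push-forward of
\[
\psi_1\cdots\psi_s\cdot\big(Z\times(-\infty,a)^s\times\R\big)
\]
to the coordinates $(u,x',t)$. A change of chart alters $\psi_i$ by an affine function. Where $x_i'>g_i(u)$, we have $\psi_i=\max(x_i,x_i')$, which cuts out the diagonal and leaves the $i$-th coordinate untouched. So the local cycles glue to a cycle $W$ in $Y^{[0]}\times\R$.

For $t>0$, $W$ is a product $Z'\times\R$, with $Z'$ defined over $\Gamma$. Where $x_i'<g_i(u)$, the function $\psi_i$ is then independent of $x_i'$. So $Z'=W_{+\infty}$ is cylindrical.

It remains to show that $W_{-\infty}=Z$. On the divisor of $\psi_i$, for $t<0$, either $x_i'=x_i$ or both are at most $g_i(u)+t$. So $W_{-\infty}$ is supported on $Z$. Near a general point of $Z$, and for $t\ll0$, the $\psi_i$ impose $x_i'=x_i$ for the finite coordinates, and $x_i'=g_i(u)+t$ for the infinite ones. There $W$ is the graph of an affine map over $Z\times\R$. Its fibre at $-\infty$ thus has the same weight as $Z$.
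\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Algebraically trivial cycles}\label{s:alg}

This subsection is independent of the previous ones, and $Y$ need not be smooth or compact. The next lemma is a local form of the classical argument with the diagonal and antidiagonal of an elliptic curve. It sharpens the relation $2(p-q)^2\sim0$ on a circle, proved in \cite[Proposition 4.1]{Cor}.

\begin{lemma}\label{square}
Let $V\subset Y\times C$ be a family, and let $a,b$ lie in the interior $I$ of one edge of $C$. Then $(V_a-V_b)^2\sim0$.
\end{lemma}
\begin{proof}
Identify $I$ with a real interval, and let $c=(a+b)/2$. Use coordinates $(t',t)$ on $I^2$. Over $I^2$, form the cycles
\[
X_+=\max(t',t)\cdot(V\times V),\qquad X_-=\max(t'+t,a+b)\cdot(V\times V),
\]
which lie over the diagonal and the antidiagonal. Since taking divisors is commutative, for $t_0$ between $a$ and $b$ the cycles $\max(t,t_0)\cdot X_+$ and $\max(t,t_0)\cdot X_-$ project to $V_{t_0}\times V_{t_0}$ and $V_{a+b-t_0}\times V_{t_0}$ respectively.

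The function $\max(t,a)-2\max(t,c)+\max(t,b)$ is supported between $a$ and $b$. Apply Lemma \ref{graph} to it on $X_+$ and $X_-$, and push forward to $Y^2$. We get
\[
V_a\times V_a+V_b\times V_b\ \sim\ 2\,V_c\times V_c\ \sim\ V_b\times V_a+V_a\times V_b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{alg}]
Let $p$ be an end of $C$, with a neighbourhood $[-\infty,a]$. Consider the function equal to $x-a$ there and to $0$ elsewhere. Complete its graph over $V$ by adding the upward half-cylinder over the fibre $V_a$. This projects to a rational equivalence $V_p\sim V_a$. So we may assume that $z$ is supported in $C^{[0]}$.

Let $I_1,\dots,I_g$ be the edges outside a spanning tree. There is a basis $\alpha_1,\dots,\alpha_g$ of tropical $1$-forms with $\alpha_i$ equal to $dt$ on $I_i$ and to $0$ on the other $I_j$. Choose a large integer $n$ and points $a_i,b_i$ inside $I_i$ such that $n(a_i-b_i)$, as a real number, is the integral of $\alpha_i$ over a fixed $1$-chain with boundary $z$. Then $z$ and $n\sum_i([a_i]-[b_i])$ have the same image in the Jacobian. By the Abel--Jacobi theorem \cite[Theorem 6.2]{MZ1}, they differ by the divisor of a rational function, which is necessarily bounded. Pull it back to $V$ and apply Lemma \ref{graph}:
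\[
V_z\sim Z_1+\dots+Z_g,\qquad Z_i=n(V_{a_i}-V_{b_i}).
\]
For $k>g$, each term in the expansion of $(Z_1+\dots+Z_g)^k$ contains some $Z_i$ twice. It is rationally trivial by Lemma \ref{square}.
\end{proof}

The same argument applies to a sum of such cycles over several curves, with $g$ the sum of the genera. It thus covers every algebraically trivial cycle.

\subsection{Numerical equivalence}

Let $n=\dim Y$, write $H^{p,q}=H^{p,q}(Y;\Q)$, and let $A^p\subset H^{p,p}$ be spanned by the classes of cycles of codimension $p$.

\begin{proposition}\label{lef}
Suppose that $Y$ has a line bundle whose Chern class $\ell$ satisfies:
\begin{itemize}
\item[(HL)] $\ell^{n-p-q}\colon H^{p,q}\to H^{n-q,n-p}$ is bijective for $p+q\le n$;
\item[(HR)] $\ell^{n-2p}z^2\neq0$ whenever $2p\le n$ and $z\in A^p$ is nonzero with $\ell^{n-2p+1}z=0$.
\end{itemize}
Then every numerically trivial cycle on $Y$ is smash-nilpotent.
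\end{proposition}
\begin{proof}
Choose a finite-dimensional $\Gamma$ over which $Y$, the line bundle, and cylindrical cycles spanning all the $A^p$ are defined. By \eqref{gr} and Poincar\'e duality, the finite filtration of $T_\Gamma(Y)\otimes\Q$ has a spectral sequence with
\[
E_1=\bigoplus_{a,p,q}\ext^a\Gamma\otimes H^{p,q},
\]
in which $d_e$ sends $(a,p,q)$ to $(a+e,p-e,q+1)$. Grade the pages by $p+q$. Then $d_e$ has degree $1-e$.

The complex $T_\Gamma(Y)$ and its graded pieces are global sections of complexes of soft sheaves. The sheaf $\Aff_\Gamma$ of affine functions defined over $\Gamma$ acts on them through the $\delta_f$, preserving the filtration. On the graded pieces, $\delta_f$ is contraction with $df$, up to sign. So cup product with the line bundle, an element of $H^1(Y,\Aff_\Gamma)$, acts on the spectral sequence. Up to signs, it commutes with the differentials and is multiplication by $\ell$ on $E_1$.

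We now use Deligne's argument \cite{Del}. Since $d_1$ has degree zero, (HL) passes from $E_1$ to $E_2$. Suppose that $E_e=E_2$ with $e\geq2$, and let $x$ be primitive of degree $i\le n$. Then $\ell^{n-i+1}d_ex=0$. But $d_ex$ has degree at most $i-1$, where $\ell^{n-i+1}$ is injective. So $d_e$ vanishes on primitive elements, and hence everywhere. The spectral sequence thus degenerates at $E_2$.

It follows that each class in $H^{p,p}\cap\ker d_1$ lifts to a closed chain of $T_\Gamma(Y)\otimes\Q$. It lies in $A^p$ by Proposition \ref{key}(2). The chains $\nu(Z)$ give the opposite inclusion, so $A^p=H^{p,p}\cap\ker d_1$. Therefore $\ell A^p\subset A^{p+1}$, and $\ell^{n-2p}\colon A^p\to A^{n-p}$ is bijective for $2p\le n$.

The Lefschetz decomposition now restricts to $A^p$. It is orthogonal for the form $\ell^{n-2p}zz'$, which is nondegenerate on each summand by (HR). So the pairing between $A^p$ and $A^{n-p}$ is perfect. A numerically trivial cycle is thus homologically trivial over $\Q$, and Theorem \ref{main} applies.
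\end{proof}

As in \cite{AP1}, \emph{projective} means that $Y$ is the closure of a polyhedral complex in the tropical toric variety of its recession fan, this fan being unimodular and quasi-projective. We do not require the vertices to be rational. A strictly convex integral function on the fan defines a line bundle, with Chern class $\ell$.

If $Y$ is smooth and the vertices are rational, we can rescale and triangulate as in \cite[Section 4]{AP1}. Then \cite[Theorem 1.4]{AP1} gives (HL). It also gives that $\ell^{n-2p}z^2$ is definite on the $\ell$-primitive classes of $H^{p,p}$ killed by the monodromy operator. Classes of cycles are killed by this operator \cite[Theorem 1.1]{AP2}, so (HR) holds.

\begin{proof}[Proof of Theorem \ref{num}(1)]
Smash-nilpotent cycles are numerically trivial by Theorem \ref{main}. For the converse we check (HL) and (HR).

Let $Y$ be projective. Choose cycles spanning the $A^p$ and a polyhedral structure on $Y$ supporting them, all defined over a finite-dimensional $\Gamma$. Apply a $\Q$-linear map $\phi\colon\Gamma\to\Q$ to the constant terms of the inequalities defining the cells. The incidences of the cells are governed by finitely many $\Q$-linear equations and strict inequalities in these constants. They persist if $\phi$ is close enough to the inclusion $\Gamma\subset\R$.

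We obtain a smooth projective variety $Y_\phi$ with rational vertices, and with the same recession fan, face poset and tangent lattices as $Y$. The cohomology ring and $\ell$ are unchanged. Each chosen cycle becomes a cycle with the same weights and the same class. So (HL) and (HR) for $Y_\phi$ imply them for $Y$.

Let $Y$ be an abelian variety. Its polarisation is the Chern class $\ell$ of a line bundle, by the Appell--Humbert theorem of \cite{GS2}. In orthonormal coordinates, $H^{\bullet,\bullet}(Y;\R)$ is the exterior algebra on the $d'x_i$ and $d''x_i$, and $\ell=\sum d'x_i\wedge d''x_i$. Send $d'x_i$ to $dz_i$ and $d''x_i$ to $\sqrt{-1}\,d\bar z_i$. This identifies the complexified algebra with the constant forms on $\mathbb C^n$, and $\ell$ with a K\"ahler form.

Each facet of a cycle contributes to its class a real multiple of $\prod_{k=1}^pd'y_k\wedge d''y_k$, where the $y_k$ are real linear forms cutting out its tangent space. So $A^p$ maps to real $(p,p)$-forms. Both conditions now follow from the pointwise hard Lefschetz and Hodge--Riemann relations on $\mathbb C^n$.
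\end{proof}

\section{Applications}\label{s:app}

\subsection{Tropical Ceresa cycles}

Let $C_p\subset J(C)$ be the Abel--Jacobi image of a smooth compact curve $C$ with base point $p$, and let $C_p^-=(-1)_*C_p$. Zharkov showed that the Ceresa cycle $C_p-C_p^-$ is not algebraically trivial for a generic curve of type $K_4$ \cite{Zha}. So Theorem \ref{cor} does not apply to it. Its smash-nilpotence is proved in \cite{Cor} for hyperelliptic curves.

\begin{corollary}\label{ceresa}
For every $C$ of genus $g\geq2$ and every $p$, we have $(C_p-C_p^-)^{3g-1}\sim0$.
\end{corollary}
\begin{proof}
The map $-1$ acts trivially on $H_{1,1}(J(C);\Z)$, so the integral class vanishes. Contract the leaves and bridges of $C$, which does not change $C_p$, and erase the $2$-valent vertices other than $p$. At most $3g-2$ edges remain. Both $J(C)$ and the cycle are defined over the $\Q$-span of their lengths, and Theorem \ref{main}(2) applies.
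\end{proof}

In genus three the exponent is $8$. For comparison, \cite{Cor} reports the exponent $21$ for the classical Ceresa cycle, from the work of Kahn--Sebastian \cite{KS}.

\subsection{Lower bounds on the exponent}\label{s:lower}

The following invariant is in the spirit of the tropical Mumford--Roitman arguments of \cite{SS,Mun}.

\begin{lemma}\label{inv}
Let $Y$ be compact, and let $\Gamma\subset\R$ be a finite-dimensional $\Q$-subspace. Let $x_1,\dots,x_m\colon Y\to\R/\Gamma$ be locally reductions of real-valued affine functions. Extend
\[
\omega(y)=x_1(y)\wedge\dots\wedge x_m(y)\in\ext^m(\R/\Gamma)
\]
linearly to $0$-cycles. Then $\omega$ vanishes on rationally trivial cycles.
\end{lemma}
\begin{proof}
Let $W$ be a rational equivalence, and put $x_0=t$. For a point of an edge of $W$, and a primitive vector $v$ along that edge, set
\[
\Omega=\sum_{i=0}^m(-1)^i\,dx_i(v)\;x_0\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_m .
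\]
Moving the point by $\lambda v$ does not change $\Omega$. Indeed, the terms linear in $\lambda$ cancel in pairs, and $\lambda\wedge\lambda=0$. Since $\Omega$ is linear in $v$, its weighted sum over the edges leaving a vertex is zero.

Sum over all vertices. The bounded edges cancel. On an unbounded edge, $x_1,\dots,x_m$ have finite limits, so they are constant, and $\Omega=dt(v)\,\omega$. What remains is $\omega(W_{+\infty})-\omega(W_{-\infty})=0$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{alg}]
Keep the notation of Section \ref{s:alg}. Let $\Gamma$ be spanned by the finite edge lengths of $C$, and let $x_i\colon C\to\R/\Gamma$ be a primitive of $\alpha_i$. Take $z=\sum_i([a_i]-[b_i])$, with the numbers $l_i=a_i-b_i$ linearly independent over $\Q$ modulo $\Gamma$. Apply Lemma \ref{inv} on $C^g$, using $x_i$ on the $i$-th factor. We get $\omega(z^g)=l_1\wedge\dots\wedge l_g$, a nonzero element of a $\Q$-vector space.

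For an example with $z=p-q$, take $g$ circles $\R/\Z$ and numbers $l_i$ linearly independent modulo $\Q$. Join the point $0$ of the $i$-th circle to the point $l_{i+1}$ of the next by an edge of length one. Let $p$ be the point $l_1$ of the first circle and $q$ the point $0$ of the last. The retraction $x_i$ onto the $i$-th circle is affine, with $x_i(p)-x_i(q)=l_i$. Taking $\Gamma=\Q$ gives $\omega((p-q)^g)=l_1\wedge\dots\wedge l_g\neq0$.
\end{proof}

The last example is defined over a space of dimension $r=g+1$. So $r+1$ cannot be replaced by $r-1$ in Theorem \ref{main}.

Nor is there a bound depending only on $Y$. On $\R^2/\Z^2$, take $Z=\sum_{i=1}^m\big([(a_i,b_i)]-[(0,0)]\big)$, with the $2m$ coordinates linearly independent modulo $\Q$. Using both coordinates on each factor, $\omega(Z^m)=(\sum_ia_i\wedge b_i)^m\neq0$.

\subsection{A torus without polarisation}

Tori of this kind are studied systematically in \cite{KY}.

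\begin{proof}[Proof of Theorem \ref{num}(2)]
Let $Y=\R^2/\Lambda$, where $\Lambda$ is generated by $\lambda_1=(1,0)$ and $\lambda_2=(\alpha,\beta)$, with $1,\alpha,\beta$ linearly independent over $\Q$. Let $Z$ be a horizontal circle. Its class $\lambda_1\otimes(1,0)\in\Lambda\otimes\Z^2=H_{1,1}(Y;\Z)$ has infinite order, so $Z$ is not smash-nilpotent.

Let $Z'$ be any $1$-cycle, with class $\lambda_1\otimes(a,b)+\lambda_2\otimes(c,d)$. The image of this class in $\R^2\otimes_\R\R^2$ is $\sum wl\;v\otimes v$, summed over the edges of $Z'$ with weight $w$, length $l$ and primitive direction $v$. This tensor is symmetric, so $b+\alpha d-\beta c=0$. Hence $b=c=d=0$, and $[Z']$ is a multiple of $[Z]$. Since $Z$ is disjoint from a translate of itself, $[Z]\cdot[Z']=0$.
\end{proof}

\subsection{A singular variety}

\begin{proof}[Proof of Theorem \ref{num}(3)]
Let $S=\R/\Z$, with fundamental loop $\lambda$ and unit tangent vector $e$. Form a curve $B$ by gluing $S$ and two copies of $\TP^1$ at one finite point $o$. The local model at $o$ is the union of the lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$. Since $H_{1,0}(\TP^1)=0$, the linear relation between these vectors gives $o\otimes e=0$ in $H_{1,0}(B;\Z)$.

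Form a surface $X$ by gluing $S\times S$ and three copies of $\TP^2$ at one finite point $o$. The local model is the union of the planes in $\R^4$ spanned by $(1,0,i,0)$ and $(0,1,0,i)$, for $i=0,1,2,3$; the torus corresponds to $i=0$. The bivectors $v_i$ of these planes are quadratic in $i$, so $v_0=3v_1-3v_2+v_3$. Since $H_{2,0}(\TP^2)=0$, we get $o\otimes v_0=0$ in $H_{2,0}(X;\Z)$.

Let $Y=X\times B\times B$, which contains $S^{\times4}$ as a topological retract. In $S\times S$, let $D$ be the diagonal minus the two coordinate circles. Let $Z\subset S^{\times4}$ be the product of a copy of $D$ in the factors $1,3$ and a copy in the factors $2,4$. Its class in $S^{\times 4}$ is
\[
(\lambda_1\otimes e_3+\lambda_3\otimes e_1)(\lambda_2\otimes e_4+\lambda_4\otimes e_2).
\]
Each of the four terms is a cross product with $o\otimes e_3$, $o\otimes e_4$ or $o\otimes e_1\wedge e_2$. So $[Z]=0$ in $H_{2,2}(Y;\Z)$.

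Let $\alpha$ be the $2$-form on $X\setminus\{o\}$ equal to $dx_1\wedge dx_2$ on the torus and to zero elsewhere. We evaluate it as zero on cells which project to $o$. Let $\alpha_k$ be the product of its pull-backs from the $k$ copies of $X$ in $Y^k$. To a $2k$-cycle $Z'$ in $Y^k$, associate the ordinary chain
\[
Z'_\alpha=\sum w_\sigma\,\alpha_k(\vol_\sigma)\,\sigma .
\]
To a rational equivalence $W$, associate in the same way the chain $\sum w_\sigma(dt\wedge\alpha_k)(\vol_\sigma)\,\sigma$.

Neither chain has boundary along a facet $\tau$ of $\sigma$ of the same sedentarity. If $\tau$ projects to $o$ in some copy of $X$, then every adjacent cell projects to that copy with rank at most one, and has coefficient zero. Otherwise the form is a tropical form near a general point of $\tau$, and balancing applies. The form $\alpha_k$ also kills every direction leading to infinity. So $Z'_\alpha$ is closed, and the second chain projects to a homology between $(W_{-\infty})_\alpha$ and $(W_{+\infty})_\alpha$.

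The class of $Z'_\alpha$ in $H_{2k}(Y^k;\Q)$ is therefore an invariant of rational equivalence. For $Z$ it is $\pm\lambda_3\times\lambda_4\neq0$, and for $Z^k$ it is the $k$-th cross power of this class. Hence no power of $Z$ is torsion.
\end{proof}

\end{document}
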